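\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\St}{\mathcal{S}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sem}[2]{\|#1\|_{#2}}
\newcommand{\node}[1]{\mathbf{#1}}
\newcommand{\st}{\mathit{st}}
\newcommand{\fm}{\mathit{fm}}
\newcommand{\del}{\mathit{del}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\dep}[1]{\mathrel{{<}{:}_{\node{#1}}}}
\newcommand{\tup}[1]{\overline{#1}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Exact Conditions for Extending Proof Systems for Infinite-State Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Conditions for Extending Proof Systems}
\institute{}
\maketitle

\begin{abstract}
This paper determines which rules can be added to the tableau method of Bradfield and Stirling for the modal mu-calculus without losing soundness or completeness. Cleaveland and Keiren treated two timed modalities, and left open a general account in terms of the local dependencies of an operator. We give necessary and sufficient conditions, for arbitrary monotonic operators and arbitrary rules, when the transition system may carry arbitrary further actions. Soundness is equivalent to a condition on single states. Completeness is equivalent to a condition on well-ordered chains of sets, and is decided by formulas with a single least fixpoint. A strictly stronger condition characterizes completeness with one unfolding per fixpoint. None of these characterizations uses the Axiom of Choice. The known untimed and timed theorems are special cases, and every monotonic extension of the logic, over any complete lattice, receives a sound and complete system with tableaux of linear size.
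\end{abstract}

\section{Introduction}

A proof that a system satisfies a temporal property should be a finite object, even when the system has infinitely many states. Tableau methods achieve this by reasoning about whole sets of states. A goal is reduced to subgoals according to the shape of its formula, and a branch ends when it returns to a goal seen earlier. For least fixpoints, such circular reasoning is accepted only if the dependencies between states along the cycles are well-founded.

Bradfield and Stirling~\cite{Bra91,BS92} gave a sound and complete method of this kind for the modal mu-calculus~\cite{Koz83}. Cleaveland and Keiren~\cite{CK} re-proved their result using support orderings, and extended it to a logic with timed until and release modalities. Each new modality still required new cases in several proofs. They therefore proposed, as future work, to derive soundness and completeness from properties of the local dependencies of the operators alone.

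Certificates for nested fixpoints of arbitrary monotonic functions are known in other forms. They include progress measures~\cite{HSC16} and winning strategies in fixpoint games~\cite{BKP20}, and Kura and Unno~\cite{KU26} recently gave a sound and complete reduction of first-order fixpoint logic to constraint solving. In the games the prover may use any semantically correct justification of a state, whereas a tableau must use the rules it is given. Kori~\cite{Kor26} gives an abstract account of soundness for non-wellfounded proofs. For satisfiability tableaux, C\^{\i}rstea, Kupke and Pattinson~\cite{CKP11} derive completeness from completeness of the rules for a single modal step. These results do not say which rules yield a complete method for sets of states, and there are three obstacles to doing so.
\begin{enumerate}
\item Completeness for a single step is not enough. A rule may derive every valid conclusion from valid premises and still create ill-founded dependencies (Example~\ref{ex:diamond}).
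\item The construction in~\cite{CK} merges infinitely many tableaux by selecting witnesses state by state. An arbitrary rule need not permit this.
\item A tableau may unfold a fixpoint repeatedly, which repairs some bad dependencies but not others.
\end{enumerate}

Our goal is a criterion that is exact and makes no assumption about the form of a rule. Take an increasing, well-ordered sequence of arguments for an operator. We ask for one application of the rule that derives all the states produced along the sequence, from premises lying in the union of the sequence. A premise is \emph{bounded} if it lies within one member of the sequence. It is \emph{tight} if each state depends only on the first member that produces it. Our contributions are the following.

We first show that a system is sound iff every rule application justifies each state by the dependencies recorded for that state (Theorem~\ref{thm:sound}).

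We next prove the main result: \emph{a system is complete iff, for every rule and every such sequence, there is an application in which each premise is bounded or tight} (Theorem~\ref{thm:complete}). It follows that completeness for the full logic reduces to completeness for one least fixpoint, and that rules which are complete separately are complete together. We also show that a system is complete with one unfolding per fixpoint iff all premises can be made tight (Theorem~\ref{thm:eager}). The three conditions are sufficient over any fixed transition system, and necessary once arbitrary further actions are allowed.

Finally, we apply the criteria. The untimed and timed theorems of~\cite{CK} follow by inspecting a table, and so does their extension to freeze quantifiers. We show that the completeness theorem of~\cite{CK} is equivalent to the Axiom of Choice, and that a change of rules removes the need for that axiom for every monotonic operator.

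Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:chains} proves two lemmas on fixpoints. Sections~\ref{sec:logic} and~\ref{sec:system} define the logic and its proof systems. Soundness, completeness and proof search are treated in Sections~\ref{sec:sound}, \ref{sec:complete} and~\ref{sec:search}. Section~\ref{sec:ext} contains the applications, and Section~\ref{sec:concl} concludes.

\section{Mathematical preliminaries}\label{sec:prelim}

We work in Zermelo--Fraenkel set theory (ZF), and say explicitly when the Axiom of Choice (AC) is used. Fix a set $\St$ of \emph{states}.

For a relation $R$ we write $R(s)=\{t\mid (s,t)\in R\}$ and $R(X)=\bigcup_{s\in X}R(s)$. A relation $<$ is \emph{well-founded} iff every non-empty set $X$ has an element $s$ such that no $t\in X$ satisfies $t<s$. In particular, $s<s$ is excluded. Tuples $\tup{Y}=(Y_1,\ldots,Y_k)$ of sets, and set-valued functions, are ordered componentwise by inclusion.

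\begin{definition}[Chain]
A \emph{chain} in a partial order is a family $(x_\alpha)_{\alpha\in\Lambda}$, indexed by a non-empty well-ordered set, such that $\alpha\le\beta$ implies $x_\alpha\le x_\beta$.
\end{definition}

A monotonic $F\colon 2^\St\to2^\St$ has a least fixpoint $\mu F$, contained in every $Y$ with $F(Y)\subseteq Y$, and a greatest fixpoint $\nu F$, containing every $Y$ with $Y\subseteq F(Y)$~\cite{Tar55}. We let $\sigma$ range over $\{\mu,\nu\}$. We also use Hartogs' theorem, which holds in ZF: for every set there is an ordinal that has no injection into it.

\section{Chains and fixpoints}\label{sec:chains}

This section proves one lemma for soundness and one for completeness. The first is a variant of the reduction lemma of Kozen and Winskel~\cite{Koz83,Win91}.

\begin{definition}[Closed sets]
Let $F\colon2^\St\to2^\St$ be monotonic. A set $E$ is \emph{$\mu$-closed} for $F$ iff $F(E)\subseteq E$. It is \emph{$\nu$-closed} for $F$ iff, for all $Y$, $Y\subseteq E\cup F(Y)$ implies $Y\subseteq E$.
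\end{definition}

\begin{lemma}[Closed fixpoints]\label{lem:closed}
For every $A\subseteq\St$, the greatest fixpoint $E$ of $Y\mapsto A\cup F(Y)$ is $\nu$-closed for $F$. Moreover, $\sigma F$ is $\sigma$-closed for $F$.
\end{lemma}
\begin{proof}
If $Y\subseteq E\cup F(Y)$, then $Y\cup E\subseteq A\cup F(E)\cup F(Y)\subseteq A\cup F(Y\cup E)$, so $Y\subseteq E$. Taking $A=\emptyset$ gives the claim for $\nu F$. The claim for $\mu F$ is immediate. \qed
\end{proof}

The second lemma refines a chain of fixpoints into a single chain of approximations. Its lexicographic order is that of the signatures of Streett and Emerson~\cite{SE89}. It plays the part that locally consistent support orderings play in~\cite{CK}.

\begin{lemma}[Refinement of chains]\label{lem:refine}
Let $(F_\alpha)_{\alpha\in\Lambda}$ be a chain of monotonic functions on $2^\St$, and let $\sigma\in\{\mu,\nu\}$. There are a chain $(B_j)_{j\in J}$ of sets and a monotonic map $\pi\colon J\to\Lambda$ such that, with $A_j=F_{\pi(j)}(B_j)$, the following hold.
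\begin{enumerate}
\item If $\sigma=\nu$ then $B_j=A_j$. If $\sigma=\mu$ then $B_j=\bigcup_{j'<j}A_{j'}\subseteq A_j$.
\item For each $\alpha\in\Lambda$ there is $j\in J$ with $\pi(j)=\alpha$ and $A_j=\sigma F_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\sigma=\nu$, take $J=\Lambda$, the identity for $\pi$, and $B_\alpha=\nu F_\alpha$.

For $\sigma=\mu$, let $\kappa$ be an ordinal with no injection into $2^\St$. Order $J=\Lambda\times\kappa$ lexicographically, with the first component more significant, and let $\pi$ be the first projection. Define $B_j=\bigcup_{j'<j}A_{j'}$ and $A_j=F_{\pi(j)}(B_j)$ by recursion. The $B_j$ increase with $j$, hence so do the $A_j$, and hence $B_j\subseteq A_j$.

By induction on $j$ we have $A_j\subseteq\mu F_{\pi(j)}$. Indeed, the induction hypothesis gives $B_j\subseteq\mu F_{\pi(j)}$, and $F_{\pi(j)}$ preserves this inclusion. Now fix $\alpha$. By the choice of $\kappa$ there are $j<j'$ in $\pi^{-1}(\alpha)$ with $B_j=B_{j'}$. Then $F_\alpha(B_j)=A_j\subseteq B_{j'}=B_j$, so $\mu F_\alpha\subseteq B_j\subseteq A_j$. Thus $A_j=\mu F_\alpha$. \qed
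\end{proof}

\section{The mu-calculus with monotonic operators}\label{sec:logic}

An \emph{operator} of arity $k\ge1$ is a symbol $o$ together with a monotonic function $(2^\St)^k\to2^\St$, also written $o$.

\begin{definition}[Syntax and semantics]
The formulas over a set of operators and a countably infinite set of variables are given by
\[
\Phi ::= Z \mid o(\Phi_1,\ldots,\Phi_k)\mid \mu Z.\Phi\mid\nu Z.\Phi .
\]
The size $|\Phi|$ is the number of nodes in the syntax tree of $\Phi$. A \emph{valuation} $\V$ maps variables to subsets of $\St$, and
\begin{gather*}
\sem{Z}{\V}=\V(Z),\qquad
\sem{o(\Phi_1,\ldots,\Phi_k)}{\V}=o(\sem{\Phi_1}{\V},\ldots,\sem{\Phi_k}{\V}),\\
\sem{\sigma Z.\Phi}{\V}=\sigma\bigl(Y\mapsto\sem{\Phi}{\V[Z:=Y]}\bigr).
\end{gather*}
\end{definition}

The set $\sem{\Phi}{\V}$ is monotonic in $\V$. Examples of operators are $\land$, $\lor$ and, for any relation $b\subseteq\St\times\St$,
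\[
[b]Y=\{s\mid b(s)\subseteq Y\},\qquad \dia{b}Y=\{s\mid b(s)\cap Y\ne\emptyset\}.
\]
The modalities $[K]$ and $\dia{K}$ of a labeled transition system arise by taking $b$ to be $\xrightarrow{K}$. Negation is not needed. In positive normal form it applies only to free variables, and $\lnot Z$ can be treated as another free variable whose value is the complement of that of $Z$.

\section{Proof systems}\label{sec:system}

This section presents the tableau method of~\cite{CK}, with the rules for the operators left as a parameter. It then states our conditions on those rules.

\subsection{Proof rules and tableaux}

\begin{definition}[Rules and proof systems]
An \emph{application} for a $k$-ary operator is a triple $(X,\tup{Y},\tup{R})$ consisting of a \emph{conclusion} $X\subseteq\St$, \emph{premises} $Y_1,\ldots,Y_k\subseteq\St$, and \emph{local dependencies} $R_i\subseteq X\times Y_i$. A \emph{rule} is any set of applications. A \emph{proof system} $\PS$ is a set of operators, each with a rule.
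\end{definition}

We write $\tup{R}(s)$ for $(R_1(s),\ldots,R_k(s))$. The \emph{standard rules} for $\land$ and $[b]$ have one application for each $X\subseteq\St$, namely
\[
\bigl(X,(X,X),(\mathit{Id}_X,\mathit{Id}_X)\bigr)
\qquad\text{and}\qquad
\bigl(X,\ b(X),\ b\cap(X\times\St)\bigr).
\]

\begin{definition}[Open systems]
A proof system is \emph{open} iff it contains $\land$, and $[b]$ for every $b\subseteq\St\times\St$, with their standard rules.
\end{definition}

A formula mentions only finitely many relations. Studying an open system therefore amounts to studying the rules over all transition systems obtained by adding finitely many new actions on $\St$. The class of all labeled transition systems and the class of timed transition systems are both closed under such additions.

A \emph{sequent} $X\vdash\Phi$ is \emph{valid} under $\V$ iff $X\subseteq\sem{\Phi}{\V}$. Proofs use a separate infinite supply of variables, called \emph{constants}, which are never bound and do not occur in the root formula. Goals are written above subgoals.
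\begin{gather*}
o\ \ \frac{X\vdash o(\Phi_1,\ldots,\Phi_k)}{Y_1\vdash\Phi_1\ \ \cdots\ \ Y_k\vdash\Phi_k}\ \ (X,\tup{Y},\tup{R})\text{ in the rule for }o
\\[6pt]
\sigma Z\ \ \frac{X\vdash\sigma Z.\Gamma}{X\vdash U}\ \ U\text{ a fresh constant, with definition }\Delta(U)=\sigma Z.\Gamma
\\[6pt]
\mathrm{Un}\ \ \frac{X\vdash U}{X\vdash\Gamma[Z:=U]}\ \ \Delta(U)=\sigma Z.\Gamma
\qquad\qquad
\mathrm{Thin}\ \ \frac{X\vdash\Phi}{X'\vdash\Phi}\ \ X\subseteq X'
\end{gather*}
Each constant is introduced only once in a proof, so a single map $\Delta$ replaces the definition lists of~\cite{CK}. The formula $\Delta(U)$ contains only constants introduced above $U$. We write $\st(\node n)$ and $\fm(\node n)$ for the state set and the formula of a node $\node n$.

\begin{definition}[Tableau]
A \emph{tableau} is a finite tree of sequents built with these rules, in which each $o$-node records its application and each leaf $\node l$ is of one of two kinds.
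\begin{enumerate}
\item A \emph{free leaf}: $\fm(\node l)$ is a variable that is not a constant.
\item A \emph{$\sigma$-leaf}: $\fm(\node l)$ is a constant, and some strict ancestor $\node m$ is an Un-node with $\fm(\node m)=\fm(\node l)$ and $\st(\node l)\subseteq\st(\node m)$. The deepest such $\node m$ is the \emph{companion} of $\node l$.
\end{enumerate}
\end{definition}

As in~\cite{CK}, a node that could be a $\sigma$-leaf may instead be expanded further. We have made explicit that companions are Un-nodes, since otherwise one use of Thin would close a branch. We omit the diamond leaves of~\cite{CK}, which never occur in a successful tableau.

\begin{definition}[Dependencies and success]\label{def:success}
The \emph{dependency graph} of a tableau has the vertices $(\node n,s)$ with $s\in\st(\node n)$, and the following edges.
\begin{itemize}
\item $(\node n,s)\to(\node n_i,t)$, if $\node n$ is an $o$-node with $i$-th child $\node n_i$ and $t\in R_i(s)$.
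\item $(\node n,s)\to(\node n',s)$, if $\node n$ is any other internal node and $\node n'$ is its child.
\item $(\node l,s)\to(\node m,s)$, if $\node m$ is the companion of $\node l$.
\end{itemize}
For an Un-node $\node m$, write $s'\dep{m}s$ iff there is a non-empty path from $(\node m,s)$ to $(\node m,s')$ whose intermediate vertices lie at strict descendants of $\node m$. The tableau is \emph{well-founded} iff $\dep{m}$ is well-founded for each Un-node $\node m$ whose constant is defined by a $\mu$-formula. It is \emph{successful} under $\V$ iff, in addition, every free leaf $Y\vdash Z$ has $Y\subseteq\V(Z)$.
\end{definition}

The relation $\dep{m}$ is the companion-node ordering of~\cite{CK}. The recursive definition given there is obtained by cutting a path at its visits to the highest intermediate node that it re-enters from a leaf.

A proof system is \emph{sound} iff, under every valuation, each sequent with a successful tableau is valid. It is \emph{complete} iff, under every valuation, each valid sequent has a successful tableau.

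\subsection{Conditions on rules}

\begin{definition}[Local soundness]
A rule for $o$ is \emph{locally sound} iff $s\in o(\tup{R}(s))$ for each of its applications $(X,\tup{Y},\tup{R})$ and each $s\in X$.
\end{definition}

\begin{definition}[Adequate and tight rules]\label{def:adequate}
Let $o$ be $k$-ary, and let $(\tup{C}^\alpha)_{\alpha\in\Lambda}$ be a chain of $k$-tuples of sets. Put
\[
C_i=\bigcup_\alpha C_i^\alpha,\qquad D=\bigcup_\alpha o(\tup{C}^\alpha),\qquad
\rho(s)=\min\{\alpha\mid s\in o(\tup{C}^\alpha)\}\quad(s\in D).
\]
An application $(X,\tup{Y},\tup{R})$ \emph{covers} the chain iff $D\subseteq X$ and $Y_i\subseteq C_i$ for all $i$. Its $i$-th premise is
\begin{itemize}
\item \emph{bounded} iff $Y_i\subseteq C_i^\gamma$ for some $\gamma\in\Lambda$;
\item \emph{tight} iff $R_i(s)\subseteq C_i^{\rho(s)}$ for all $s\in D$.
\end{itemize}
A rule for $o$ is \emph{adequate} iff every chain is covered by one of its applications in which each premise is bounded or tight. The rule is \emph{tight} iff every chain is covered by one of its applications in which each premise is tight.
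\end{definition}

The standard rules for $\land$ and $[b]$ are locally sound, and they are tight: use the application with conclusion $D$. We call a rule \emph{locally complete} iff it covers every one-element chain. This says that, up to Thin, every valid conclusion can be derived from valid premises. Tight rules are adequate, and adequate rules are locally complete. Both converses fail, as Section~\ref{sec:search} shows.

\section{Soundness}\label{sec:sound}

We show that local soundness is sufficient by induction on the tableau, and that it is necessary by turning a faulty application into a proof of an invalid sequent.

Fix a tableau that is successful under $\V$. An \emph{exit} of a vertex $(\node n,s)$ is a vertex $(\node l,t)$ such that
\begin{itemize}
\item $(\node l,t)$ is reachable from $(\node n,s)$ by a possibly empty path inside the subtree rooted at $\node n$, and
\item $\node l$ is a $\sigma$-leaf whose companion is a strict ancestor of $\node n$.
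\end{itemize}
A valuation $\eta$ \emph{satisfies the exits} of $(\node n,s)$ iff $t\in\eta(\fm(\node l))$ for every exit $(\node l,t)$.

A constant is \emph{live} at $\node n$ iff it occurs in $\fm(\node n)$ or in the definition of a constant live at $\node n$. For $\Delta(U)=\sigma Z.\Gamma$, put $F_U^\eta(Y)=\sem{\Gamma}{\eta[Z:=Y]}$. We call $\eta$ \emph{closed at $\node n$} iff it agrees with $\V$ outside the constants and, for each $U$ live at $\node n$ with $\Delta(U)=\sigma Z.\Gamma$, the set $\eta(U)$ is $\sigma$-closed for $F_U^\eta$.

\begin{lemma}[Exits suffice]\label{lem:exits}
Assume all rules are locally sound. If $\eta$ is closed at $\node n$ and satisfies the exits of $(\node n,s)$, then $s\in\sem{\fm(\node n)}{\eta}$.
\end{lemma}
\begin{proof}
We use induction on the height of $\node n$, for all $\eta$ and $s$. For a free leaf the claim follows from success. If $\node n$ is a $\sigma$-leaf, then $(\node n,s)$ is its own exit. For the next two cases, note that if $\node n$ is internal and is not an Un-node, then it is not a companion. Every exit of a successor of $(\node n,s)$ is then an exit of $(\node n,s)$.

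\smallskip\noindent\emph{Rules $o$ and Thin.} A constant live at a child is live at $\node n$, so the induction hypothesis applies to each successor of $(\node n,s)$. This settles Thin. For $o$ it gives $R_i(s)\subseteq\sem{\Phi_i}{\eta}$ for all $i$, and local soundness and monotonicity give the claim.

\smallskip\noindent\emph{Rule $\sigma Z$.} Let $U$ be the new constant, $\node n'$ the child, and $\eta'=\eta[U:=\sigma F_U^\eta]$. The constant $U$ occurs neither in $\Delta(U)$ nor in the definition of a constant live at $\node n$. So $\eta'$ is closed at $\node n'$, by Lemma~\ref{lem:closed}. No exit of $(\node n',s)$ has formula $U$, so $\eta'$ satisfies these exits. Hence $s\in\eta'(U)=\sem{\fm(\node n)}{\eta}$.

\smallskip\noindent\emph{Rule Un.} Let $\fm(\node n)=U$, let $\node n'$ be the child, and write $F=F_U^\eta$ and $E=\eta(U)$. Let $T$ be the set of all $t\in\st(\node n)$ such that $\eta$ satisfies the exits of $(\node n,t)$. We must show $T\subseteq E$. If $t\in T$ and $t'\dep{n}t$, then $t'\in T$, because exits of $(\node n,t')$ are exits of $(\node n,t)$. We claim the following.
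\begin{quote}
($*$) If $t\in T$, and $E'$ is $\sigma$-closed for $F$ and contains $E\cup\{t'\mid t'\dep{n}t\}$, then $t\in F(E')$.
\end{quote}
The constants other than $U$ that are live at $\node n'$ were introduced before $U$, so their definitions do not contain $U$. Thus $\eta[U:=E']$ is closed at $\node n'$. An exit $(\node l,t')$ of $(\node n',t)$ is either an exit of $(\node n,t)$, or has companion $\node n$, in which case $t'\dep{n}t$. So $\eta[U:=E']$ satisfies the exits of $(\node n',t)$. The induction hypothesis gives $t\in\sem{\fm(\node n')}{\eta[U:=E']}=F(E')$, which proves ($*$).

If $\sigma=\mu$, we use induction along $\dep{n}$ on $T$. When all predecessors of $t\in T$ lie in $E$, ($*$) with $E'=E$ gives $t\in F(E)\subseteq E$.

If $\sigma=\nu$, let $E'$ be the greatest fixpoint of $Y\mapsto E\cup T\cup F(Y)$. By Lemma~\ref{lem:closed} and ($*$), $T\subseteq F(E')$. Hence $E'=E\cup F(E')$. Since $E$ is $\nu$-closed, $T\subseteq E'\subseteq E$. \qed
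\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
A proof system whose rules are all locally sound is sound. Conversely, every rule of a sound open system is locally sound.
\end{theorem}
\begin{proof}
The root of a tableau has no live constants and no exits. The first claim is therefore Lemma~\ref{lem:exits} with $\eta=\V$.

For the converse, suppose $(X,\tup{Y},\tup{R})$ is an application for $o$, and $s\in X$ is such that $s\notin o(\tup{R}(s))$. Put $b_i=(Y_i\setminus R_i(s))\times\{s\}$ and $\V(P_i)=Y_i$, and let
\[
\Psi=\mu Z.\,o(P_1\land[b_1]Z,\ldots,P_k\land[b_k]Z).
\]
Starting from $X\vdash\Psi$, apply $\mu Z$, then Un at a node $\node m$, then the given application, and then $\land$ and $[b_i]$ in each branch. The free leaves are $Y_i\vdash P_i$. The other leaves have state sets contained in $\{s\}$, so their companion is $\node m$. Since $b_i(R_i(s))=\emptyset$, the relation $t'\dep{m}t$ implies $t'=s$ and $t\ne s$. So the tableau is successful.

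However, when $Z$ has the value $\St\setminus\{s\}$, the formula $P_i\land[b_i]Z$ denotes $R_i(s)$. The body of $\Psi$ then denotes $o(\tup{R}(s))\subseteq\St\setminus\{s\}$. Hence $s\notin\sem{\Psi}{\V}$, and the root is invalid. \qed
\end{proof}

\section{Completeness}\label{sec:complete}

This section shows that adequacy is sufficient and necessary for completeness. For sufficiency we read a whole tableau as a derived rule whose premises are its free leaves, and show that the property ``bounded or tight'' survives composition and both fixpoint constructions. For necessity we encode a chain in a formula.

\subsection{Completeness via tableau constructions}

\begin{definition}[Compliance with a chain]
Let $(\V_\alpha)_{\alpha\in\Lambda}$ be a chain of valuations, and consider a tableau with root $\node r$ and root formula $\Phi$. A free leaf $\node l$ labeled $Y\vdash Z$ is
\begin{itemize}
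\item \emph{bounded} iff $Y\subseteq\V_\gamma(Z)$ for some $\gamma\in\Lambda$;
\item \emph{tight} iff $Y\subseteq\bigcup_\alpha\V_\alpha(Z)$ and, for all $\alpha$, whenever $s\in\sem{\Phi}{\V_\alpha}$ and $(\node l,t)$ is reachable from $(\node r,s)$, we have $t\in\V_\alpha(Z)$.
\end{itemize}
The tableau \emph{complies} with the chain iff it is well-founded and each free leaf is bounded or tight.
\end{definition}

For a one-element chain $(\V)$, both conditions on a leaf say that $Y\subseteq\V(Z)$. In that case compliance is success under $\V$.

\begin{lemma}[Compliant tableaux]\label{lem:main}
Let $(\V_\alpha)_{\alpha\in\Lambda}$ be a chain of valuations, and let $X\subseteq\bigcup_\alpha\sem{\Phi}{\V_\alpha}$.
\begin{enumerate}
\item If all rules are adequate, then $X\vdash\Phi$ has a tableau complying with the chain.
\item If all rules are tight, this tableau can be chosen so that every free leaf is tight, each constant is unfolded exactly once, and there are at most $3|\Phi|$ nodes.
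\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first statement by induction on $\Phi$, for all chains and all $X$. When trees are combined, the constants introduced in them are renamed apart. If $\Phi$ is a variable, the tableau consists of the root, which is a tight leaf.

\medskip\noindent\emph{Case $\Phi=o(\Phi_1,\ldots,\Phi_k)$.}
The sets $C_i^\alpha=\sem{\Phi_i}{\V_\alpha}$ form a chain of tuples, with $o(\tup{C}^\alpha)=\sem{\Phi}{\V_\alpha}$. Take an application $(X',\tup{Y},\tup{R})$ that covers this chain and whose premises are each bounded or tight. Apply Thin to pass from $X$ to $X'$, and then use this application. The subgoal $Y_i\vdash\Phi_i$, at node $\node n_i$, is treated as follows.

If premise $i$ is tight, attach a tableau complying with $(\V_\alpha)_\alpha$, given by the induction hypothesis. Its bounded leaves remain bounded. Let $\node l$ be one of its tight leaves, with variable $Z$, and suppose $s\in\sem{\Phi}{\V_\alpha}$. A path from $(\node r,s)$ to $(\node l,t)$ passes through some $(\node n_i,u)$ with $u\in R_i(s)$, and then stays in the attached tableau. Since $\rho(s)\le\alpha$, we have $u\in C_i^\alpha=\sem{\Phi_i}{\V_\alpha}$, and so $t\in\V_\alpha(Z)$. Thus $\node l$ remains tight.

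Otherwise $Y_i\subseteq C_i^\gamma$ for some $\gamma$. Attach a tableau complying with the one-element chain $(\V_\gamma)$. All its free leaves are bounded by $\gamma$.

No new Un-node has been created, so the result is well-founded.

\medskip\noindent\emph{Case $\Phi=\sigma Z.\Gamma$.}
Apply Lemma~\ref{lem:refine} to $F_\alpha(Y)=\sem{\Gamma}{\V_\alpha[Z:=Y]}$, and put
\[
\W_j=\V_{\pi(j)}[Z:=B_j]\quad(j\in J),\qquad A_I=\bigcup_{j\in I}A_j\quad(I\subseteq J).
\]
Then $(\W_j)_{j\in J}$ is a chain of valuations, $\sem{\Gamma}{\W_j}=A_j$ and $B_j\subseteq A_j$.

Fix a constant $U$ with $\Delta(U)=\Phi$, and regard it as already introduced. An \emph{$I$-block} is a well-founded tableau whose root is an Un-node $\node m$ labeled $A_I\vdash U$, and in which each free leaf $\node l$, labeled $Y\vdash Z'$, has $Z'\ne Z$ and satisfies one of the following.
\begin{itemize}
\item[(B)] $Y\subseteq\W_j(Z')$ for some $j\in I$.
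\item[(T)] $Y\subseteq\bigcup_{j\in I}\W_j(Z')$ and, for all $j\in I$, if $s\in A_j$ and $(\node l,t)$ is reachable from $(\node m,s)$, then $t\in\W_j(Z')$.
\end{itemize}
In particular, all $\sigma$-leaves of a block have their companions in the block.

We show that $I$-blocks exist for the following sets $I$. If $\sigma=\nu$, we treat first the singletons and then $J$. If $\sigma=\mu$, we treat the non-empty initial segments of $J$, including $J$, by transfinite induction along inclusion.

\smallskip\noindent\emph{Step 1: construct the block.}
The induction hypothesis for $\Gamma$ gives a tableau $\mathbb D$ for $A_I\vdash\Gamma$ complying with $(\W_j)_{j\in I}$. Substitute $U$ for the free occurrences of $Z$ in its formulas and definitions, and put the Un-node $\node m$ on top. Each former $Z$-leaf is now labeled $Y\vdash U$ with $Y\subseteq\bigcup_{j\in I}B_j\subseteq A_I$.

If this leaf was tight, it remains a leaf. Its companion is $\node m$, the only Un-node for $U$ on its branch.

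If it was not tight, then $Y\ne\emptyset$, the set $I$ is not a singleton, and $Y\subseteq B_j$ for some $j\in I$. Put
\[
I'=\{j\}\ \text{ if }\sigma=\nu,\qquad I'=\{j'\in J\mid j'<j\}\ \text{ if }\sigma=\mu .
\]
By Lemma~\ref{lem:refine}(1), $A_{I'}=B_j\supseteq Y$, so $I'\neq\emptyset$. The set $I'$ is a singleton if $\sigma=\nu$, and a proper initial segment of $I$ if $\sigma=\mu$. So an $I'$-block exists. Apply Thin to the leaf and attach this block.

Only finitely many blocks are attached, so the tree is finite and no choice principle is needed. Companions are deepest ancestors, so the leaves of an attached block keep their companions. Consequently no edge leaves an attached block.

\smallskip\noindent\emph{Step 2: check well-foundedness.}
The new edges that start in $\mathbb D$ lead to $\node m$ or into an attached block. They therefore do not change the ordering of any Un-node other than $\node m$. A path witnessing $s'\dep{m}s$ enters the root of $\mathbb D$ in state $s$, stays in $\mathbb D$, and returns to $\node m$ from a tight $Z$-leaf in state $s'$. Hence
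\begin{equation}\label{eq:descent}
j\in I,\ \ s\in A_j,\ \ s'\dep{m}s\quad\Longrightarrow\quad s'\in B_j .
\end{equation}
If $\sigma=\mu$, then $B_j=\bigcup_{j'<j}A_{j'}$ and $I$ is an initial segment. So $\min\{j\in I\mid s\in A_j\}$ strictly decreases from $s$ to $s'$, and $\dep{m}$ is well-founded.

\smallskip\noindent\emph{Step 3: check the free leaves.}
Consider a block attached in Step~1 for the index $j\in I$. All elements of $I'$ are at most $j$, so its free leaves satisfy (B) for $j$. The remaining bounded leaves of $\mathbb D$ also satisfy (B).

Let $\node l$ be a tight leaf of $\mathbb D$ with variable $Z'\ne Z$. Let $j\in I$ and $s\in A_j$, and take a path from $(\node m,s)$ to $(\node l,t)$. By~\eqref{eq:descent} and $B_j\subseteq A_j$, every visit of the path to $\node m$ is in a state of $A_j$. After the last visit, the path runs inside $\mathbb D$ from its root, starting in a state of $A_j=\sem{\Gamma}{\W_j}$. So $t\in\W_j(Z')$, and $\node l$ satisfies (T). This completes the construction of the blocks.

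\smallskip\noindent\emph{Step 4: construct the tableau for $X\vdash\Phi$.}
By Lemma~\ref{lem:refine}(2), $X\subseteq A_J$. Apply Thin to obtain $A_J\vdash\Phi$, introduce $U$ by rule $\sigma Z$, and attach a $J$-block. For $Z'\ne Z$ we have $\W_j(Z')=\V_{\pi(j)}(Z')$, so leaves satisfying (B) are bounded. Given $\alpha$, take $j$ with $\pi(j)=\alpha$ and $A_j=\sem{\Phi}{\V_\alpha}$. Condition (T) for this $j$ is the tightness condition for $\alpha$. So leaves satisfying (T) are tight, and the first statement is proved.

\medskip
For the second statement, repeat the induction using only applications whose premises are all tight. All free leaves are then tight, so no block is attached in Step~1 and each constant has one Un-node. A variable contributes one node, an operator two and a fixpoint three. \qed
\end{proof}

\subsection{Test formulas}

The next lemma also prepares Section~\ref{sec:search}, for which we need one more notion.

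\begin{definition}[Eager tableau]
A tableau is \emph{eager} iff no Un-node $\node n$ has a strict ancestor $\node m$ that is an Un-node with $\fm(\node m)=\fm(\node n)$ and $\st(\node n)\subseteq\st(\node m)$.
\end{definition}

Let $o$ be an operator of an open system, and let $(\tup{C}^\alpha)_{\alpha\in\Lambda}$ be a chain, with $C_i$, $D$ and $\rho$ as in Definition~\ref{def:adequate}. Put
\begin{gather*}
b_i=\{(t,s)\in\St\times D\mid t\notin C_i^{\rho(s)}\},\qquad \V(Q)=D,\qquad\V(P_i)=C_i,\\
\Theta=\mu Z.\ Q\land o(P_1\land[b_1]Z,\ldots,P_k\land[b_k]Z).
\end{gather*}
The relation $b_i$ leads from $t$ back to those states that can be justified before $t$ appears in the chain. A dependency of such a state on $t$ will therefore close a cycle.

\begin{lemma}[Test formulas]\label{lem:test}
The sequent $D\vdash\Theta$ is valid under $\V$. If it has a successful tableau, then some application in the rule for $o$ covers the chain and has each premise bounded or tight. If it has a successful eager tableau, then some application covers the chain and has each premise tight.
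\end{lemma}
\begin{proof}
Let $M=\sem{\Theta}{\V}$. We show that each $s\in D$ lies in $M$, by induction on $\alpha=\rho(s)$. If $t\in C_i^\alpha$ and $(t,s')\in b_i$, then $\rho(s')<\alpha$, so $s'\in M$. Hence $C_i^\alpha\subseteq C_i\cap[b_i]M$ for all $i$. As $s\in D\cap o(\tup{C}^\alpha)$ and $M$ is a fixpoint of the body of $\Theta$, we get $s\in M$.

Now take a successful tableau for $D\vdash\Theta$. It has a single constant $U$. At each node the rule is either Thin or is determined by the formula, and Thin only enlarges the state set. Below any Un-node, rule $\land$ leads to a free leaf with formula $Q$. So every Un-node has its state set contained in $D$. The topmost Un-node has a state set containing $D$, hence equal to $D$.

Let $\node m$ be an Un-node of maximal depth with $\st(\node m)=D$, and let $(X,\tup{Y},\tup{R})$ be the application of $o$ that follows it. Then $D\subseteq X$. The free leaf for $P_i$ shows that $Y_i\subseteq C_i$, so the application covers the chain.

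From premise $i$, the rules $\land$, $[b_i]$ and Thin lead to a node $\node l_i$ with formula $U$ that is a leaf or an Un-node. It satisfies $b_i(Y_i)\subseteq\st(\node l_i)$, and no Un-node lies strictly between $\node m$ and $\node l_i$.

We claim that \emph{if $\node l_i$ is a leaf, then premise $i$ is tight}. Such a leaf has a companion, so its state set is contained in $D$. Its companion is therefore $\node m$. Suppose that $s\in D$ and $t\in R_i(s)\setminus C_i^{\rho(s)}$. Then $(t,s)\in b_i$, so there is a path from $(\node m,s)$ through $t$ to $(\node l_i,s)$. This gives $s\dep{m}s$, contrary to well-foundedness. The claim follows.

Suppose that premise $i$ is not bounded. For each $s\in D$ there is then some $t\in Y_i\setminus C_i^{\rho(s)}$, so $b_i(Y_i)=D$. If $\node l_i$ were an Un-node, its state set would be $D$, contrary to the choice of $\node m$. So $\node l_i$ is a leaf, and premise $i$ is tight.

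If the tableau is eager, the topmost Un-node is the only one, since any other would lie below it and have its state set contained in $D$. Then every $\node l_i$ is a leaf, and every premise is tight. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}[Completeness]\label{thm:complete}
A proof system whose rules are all adequate is complete. For an open system $\PS$ the following are equivalent.
\begin{enumerate}
\item $\PS$ is complete.
\item Every valid sequent $X\vdash\mu Z.\Gamma$ with $\Gamma$ fixpoint-free has a successful tableau.
\item Every rule of $\PS$ is adequate.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim, and with it the implication from (3) to (1), is Lemma~\ref{lem:main}(1) for a one-element chain. Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:test}. \qed
\end{proof}

\begin{corollary}[Modularity]\label{cor:modular}
Consider a family of open systems over $\St$ that agree on the rules of their common operators. Their union is sound iff each of them is, and is complete iff each of them is.
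\end{corollary}
\begin{proof}
The conditions in Theorems~\ref{thm:sound} and~\ref{thm:complete} concern one rule at a time. \qed
\end{proof}

\section{Proof search}\label{sec:search}

Bradfield~\cite{Bra91} ends a branch as soon as its goal is terminal, whereas Cleaveland and Keiren allow further unfolding. Eager tableaux express the first policy. The two policies prove the same sequents with the usual rules, but not with rules in general.

\begin{theorem}[Eager completeness]\label{thm:eager}
For an open system the following are equivalent. The implications from (1) to (2) and from (2) to (3) hold in every proof system.
\begin{enumerate}
\item Every rule is tight.
\item Every valid sequent $X\vdash\Phi$ has a successful tableau with at most $3|\Phi|$ nodes in which each constant is unfolded exactly once.
\item Every valid sequent has a successful eager tableau.
\end{enumerate}
\end{theorem}
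\begin{proof}
Lemma~\ref{lem:main}(2), for a one-element chain, shows that (1) implies (2). A tableau that unfolds each constant once is eager, so (2) implies (3). By Lemma~\ref{lem:test}, (3) implies (1). \qed
\end{proof}

The size bound is optimal up to the factor $3$, since every tableau must expand each subformula occurrence of $\Phi$ and so has at least $|\Phi|$ nodes.

If a chain has a greatest element, an application covering that element covers the chain, with all premises bounded. Over a finite $\St$, adequacy therefore coincides with local completeness. The following examples show that no such simplification is possible in general. All the rules in them are locally sound.

\begin{example}[Local completeness is not enough]\label{ex:diamond}
Let $\St=\mathbb N$ and $b=\{(n,n')\mid |n-n'|=1\}$. Consider the rule for $\dia{b}$ without witness functions. Its applications are $(X,Y,b\cap(X\times Y))$ with $X\subseteq\dia{b}Y$, and it is locally complete.

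An application covering the chain $C^n=\{0,\ldots,n\}$ has $X=\mathbb N$, so $Y$ is infinite and is not bounded. Take $t\in Y$ with $t\ge2$. The state $t-1$ lies in $\dia{b}C^{t-2}$ but depends on $t$, so the premise is not tight. Every open system with this rule is thus incomplete.

Over $\St=\{0,1,2,3\}$ the same rule is adequate. It is not tight, because $3\in X$ forces $2\in Y$, and the argument above applies with $t=2$. Adding it to the standard rules for $\land$ and $[b]$ gives a complete system that is incomplete for eager tableaux.
\end{example}

\begin{example}[Premises must be treated separately]
Let $\St=\mathbb N$, $H=\{0,1\}$ and $o(Y_1,Y_2)=(Y_1\cap H)\cup(Y_2\setminus H)$. For each $X$, allow the single application with
\[
Y_1=X\cap H,\qquad R_1=Y_1\times Y_1,\qquad Y_2=X\setminus H,\qquad R_2=\mathit{Id}_{Y_2}.
\]
For any chain, the application with $X=D$ covers it. Its first premise is finite, hence bounded, and its second is tight. So the rule is adequate. For the chain $C_1^n=C_2^n=\{0,\ldots,n\}$ this is the only covering application, and its first premise is not tight while its second is not bounded.
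\end{example}

\begin{example}[Short chains are not enough]
Let $\St=\kappa$ be an infinite initial ordinal, and let $o$ be the identity. Allow the applications $(X,X,R)$ in which $R$ is an equivalence relation on $X$ with fewer than $\kappa$ classes. A chain of length less than $\kappa$ is covered with a tight premise: take $X=D$ and relate states with equal $\rho$. The chain $C^\alpha=\{\beta\mid\beta\le\alpha\}$, for $\alpha<\kappa$, forces $X=\kappa$, so the premise is not bounded. Tightness and symmetry would force $R$ to be the identity, which has $\kappa$ classes. So the rule is not adequate.
\end{example}

\section{Timed modal mu-calculus and other extensions}\label{sec:ext}

\subsection{Pointwise rules}

Many rules let each state select its own justification. For them the criteria take a particularly simple form.

\begin{definition}[Pointwise rule]
A \emph{support table} $N$ for a $k$-ary operator $o$ assigns to each state $s$ a set $N(s)$ of $k$-tuples of sets. Its \emph{pointwise rule} consists of all $(X,\tup{Y},\tup{R})$ with $\tup{R}(s)\in N(s)$ for each $s\in X$, and $Y_i=R_i(X)$ for each $i$. The table \emph{generates} $o$ iff, for all $s$ and $\tup{Y}$,
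\begin{equation}\label{eq:gen}
s\in o(\tup{Y})\iff \tup{T}\subseteq\tup{Y}\text{ for some }\tup{T}\in N(s).
\end{equation}
\end{definition}

\begin{lemma}[Pointwise rules]\label{lem:pointwise}
Assume AC. A pointwise rule is locally sound and adequate iff its table generates $o$. In that case the rule is tight.
\end{lemma}
\begin{proof}
Local soundness says that $s\in o(\tup{T})$ for all $s$ and all $\tup{T}\in N(s)$. By monotonicity, this is the implication from right to left in~\eqref{eq:gen}. Adequacy for the one-element chain $(\tup{Y})$ gives the other implication. Conversely, assume~\eqref{eq:gen} and take any chain. For each $s\in D$, choose $\tup{R}(s)\in N(s)$ with $\tup{R}(s)\subseteq\tup{C}^{\rho(s)}$. The resulting application with conclusion $D$ covers the chain, and all its premises are tight. \qed
\end{proof}

The selection at the least index $\rho(s)$ is the idea behind the merging of tableaux in~\cite{CK}. Sufficiency in this pointwise case can also be approached through positional strategies in the games of~\cite{BKP20}.

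In a timed transition system, let $\del(s)$ be the downward-closed set of delays possible from $s$, and let $s+\delta$ be the state reached after delay $\delta$. The timed operators of~\cite{CK} are as follows.
\begin{itemize}
\item $s\in\exists_{Y_1}(Y_2)$ iff, for some $\delta\in\del(s)$, we have $s+\delta\in Y_2$ and $s+\delta'\in Y_1$ for all $\delta'<\delta$.
\item $s\in\forall_{Y_1}(Y_2)$ iff, for all $\delta\in\del(s)$, we have $s+\delta\in Y_2$ or $s+\delta'\in Y_1$ for some $\delta'<\delta$.
\end{itemize}
When states carry clock values, the freeze quantifier is $x.Y=\{s\mid s[x:=0]\in Y\}$. The rules and local dependencies of~\cite{CK} are the pointwise rules of the first six tables below. The seventh is a rule for the freeze quantifier.

\begin{center}
\begin{tabular}{@{}l@{\qquad}l@{}}
\toprule
Operator & Elements of $N(s)$\\
\midrule
$\land$ & $(\{s\},\{s\})$\\
$\lor$ & $(\{s\},\emptyset)$, $(\emptyset,\{s\})$ and $(\{s\},\{s\})$\\
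$[K]$ & $\{t\mid s\xrightarrow{K}t\}$\\
$\dia{K}$ & $\{t\}$, for each $t$ with $s\xrightarrow{K}t$\\
$\exists$ & $(\{s+\delta'\mid\delta'<\delta\},\{s+\delta\})$, for each $\delta\in\del(s)$\\
$\forall$ & $(\{s+g(\delta)\mid g(\delta)<\delta\},\{s+\delta\mid g(\delta)=\delta\})$,\\
 & \quad for each $g\colon\del(s)\to\del(s)$ with $g(\delta)\le\delta$ for all $\delta$\\
$x.$ & $\{s[x:=0]\}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}[Timed mu-calculus]\label{cor:timed}
Assume AC. The untimed and timed proof systems of~\cite{CK} are sound and complete. They remain so when freeze quantifiers, or any other operators with generating tables, are added.
\end{corollary}
\begin{proof}
For each table above, \eqref{eq:gen} restates the definition of the operator, with AC supplying $g$ in the case of $\forall$. Apply Lemma~\ref{lem:pointwise} and Theorems~\ref{thm:sound} and~\ref{thm:complete}. \qed
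\end{proof}

\subsection{Canonical rules and the Axiom of Choice}

The use of AC cannot be avoided for the rules of~\cite{CK}.

\begin{lemma}[Witness functions need choice]
Over ZF, completeness of the untimed system of~\cite{CK} for all labeled transition systems is equivalent to AC.
\end{lemma}
\begin{proof}
One direction is Corollary~\ref{cor:timed}. For the other, let $(G_x)_{x\in X}$ be a family of non-empty sets. Take as states the disjoint union of $X$ and $\bigcup_xG_x$, with $x\xrightarrow{a}y$ iff $y\in G_x$, and let $P$ hold everywhere. Then $X\vdash\dia{a}P$ is valid. Any successful tableau for it contains a witness function defined on $X$, and this is a choice function. \qed
\end{proof}

The dependence on AC comes from the rule and not from the method. Define the \emph{canonical rule} for $o$ to consist of all applications $(X,\tup{Y},\tup{R})$ such that $s\in o(\tup{R}(s))$ for each $s\in X$.

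\begin{theorem}[Every monotonic extension]\label{thm:canonical}
In ZF, any set of operators with their canonical rules forms a sound and complete proof system. Every valid sequent $X\vdash\Phi$ has a successful tableau with at most $3|\Phi|$ nodes.
\end{theorem}
\begin{proof}
Canonical rules are locally sound by definition. Given a chain, take $X=D$, $R_i(s)=C_i^{\rho(s)}$ and $Y_i=R_i(D)$. This application is in the canonical rule, covers the chain, and has tight premises. Apply Theorems~\ref{thm:sound} and~\ref{thm:eager}. \qed
\end{proof}

\subsection{Complete lattices}

Quantitative logics are interpreted in lattices other than $2^\St$. They can be handled by passing to the subsets of a basis, as Baldan, K\"onig and Padoan~\cite{BKP20} do for their games.

Let $(L,\sqsubseteq)$ be a complete lattice. Let $\St\subseteq L$ be such that $x=\bigsqcup\down x$ for all $x\in L$, where $\down x=\{s\in\St\mid s\sqsubseteq x\}$. One may always take $\St=L$. Consider formulas built from monotonic functions $o\colon L^k\to L$, interpreted under $L$-valued valuations. By inserting the identity operator, we may assume that neither the formula nor the body of any fixpoint in it is a variable. Let $\widehat\Phi$ be obtained from $\Phi$ by replacing each $o$ with
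\[
\widehat o(Y_1,\ldots,Y_k)=\down o\bigl(\textstyle\bigsqcup Y_1,\ldots,\bigsqcup Y_k\bigr).
\]

\begin{corollary}[Complete lattices]
For $x\in L$ and an $L$-valued valuation $v$, we have $x\sqsubseteq\sem{\Phi}{v}$ iff $\down x\vdash\widehat\Phi$ has a tableau, using canonical rules, that is successful under the valuation $Z\mapsto\down v(Z)$. At most $3|\Phi|$ nodes are needed.
\end{corollary}
\begin{proof}
Write $\bigsqcup\V$ for $Z\mapsto\bigsqcup\V(Z)$. We show by induction that $\sem{\widehat\Psi}{\V}=\down\sem{\Psi}{\bigsqcup\V}$ for all $\V$ and every subformula $\Psi$ that is not a variable. This equation implies $\bigsqcup\sem{\widehat\Psi}{\V}=\sem{\Psi}{\bigsqcup\V}$, which also holds for variables. The case of an operator follows.

For a fixpoint, let $F\colon L\to L$ be the function defined by its body. By the induction hypothesis, the translated body defines $\down\circ F\circ\bigsqcup$. Since $\bigsqcup\circ\,\down$ is the identity, $\down$ and $\bigsqcup$ restrict to mutually inverse order isomorphisms between the fixpoints of these two functions. So the least fixpoints correspond, and so do the greatest.

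Finally, $x\sqsubseteq y$ iff $\down x\subseteq\down y$. Apply Theorem~\ref{thm:canonical}. \qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have characterized the rules that can be added to the tableau method for infinite-state systems. An open system is sound iff its rules are locally sound, complete iff they are adequate, and complete for eager tableaux iff they are tight. Each condition concerns one rule, and none mentions formulas, fixpoints or tableaux. This gives an exact form to the generalization anticipated in~\cite{CK}, and contains the untimed and timed soundness and completeness theorems of that paper.

\paragraph{Future work.}
Our necessity proofs add actions to the transition system. For a single fixed system we have proved only sufficiency, and an exact criterion there would have to take into account which chains the logic can define. Our tableaux, like those of~\cite{BS92,CK}, may also contain arbitrary sets and relations. It would be useful to have a version of Theorem~\ref{thm:complete} in which these must be expressible in a given assertion language, such as clock constraints or arithmetic.

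\begin{thebibliography}{12}

\bibitem{BKP20}
Baldan, P., K\"onig, B., Padoan, T.: Abstraction, up-to techniques and games for systems of fixpoint equations. In: CONCUR 2020. Full version: arXiv:2003.08877

\bibitem{Bra91}
Bradfield, J.C.: Verifying Temporal Properties of Systems with Applications to Petri Nets. Ph.D. thesis, University of Edinburgh (1991)

\bibitem{BS92}
Bradfield, J., Stirling, C.: Local model checking for infinite state spaces. Theoretical Computer Science \textbf{96}(1), 157--174 (1992)

\bibitem{CKP11}
C\^{\i}rstea, C., Kupke, C., Pattinson, D.: EXPTIME tableaux for the coalgebraic $\mu$-calculus. Logical Methods in Computer Science \textbf{7}(3:03), 1--33 (2011)

\bibitem{CK}
Cleaveland, R., Keiren, J.J.A.: Extensible proof systems for infinite-state systems. ACM Transactions on Computational Logic \textbf{25}(1), 1--60 (2023). We follow the version arXiv:2207.12953

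\bibitem{HSC16}
Hasuo, I., Shimizu, S., C\^{\i}rstea, C.: Lattice-theoretic progress measures and coalgebraic model checking. In: POPL 2016. arXiv:1511.00346

\bibitem{Kor26}
Kori, M.: Coalgebraic non-wellfounded proofs: recursiveness and GTC. arXiv:2605.15664 (2026)

\bibitem{Koz83}
Kozen, D.: Results on the propositional $\mu$-calculus. Theoretical Computer Science \textbf{27}(3), 333--354 (1983)

\bibitem{KU26}
Kura, S., Unno, H.: Solving first-order fixed-point logics via a least-to-greatest transformation based on game semantics. arXiv:2607.10650 (2026)

\bibitem{SE89}
Streett, R.S., Emerson, E.A.: An automata theoretic decision procedure for the propositional mu-calculus. Information and Computation \textbf{81}(3), 249--264 (1989)

\bibitem{Tar55}
Tarski, A.: A lattice-theoretical fixpoint theorem and its applications. Pacific Journal of Mathematics \textbf{5}(2), 285--309 (1955)

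\bibitem{Win91}
Winskel, G.: A note on model checking the modal $\nu$-calculus. Theoretical Computer Science \textbf{83}(1), 157--167 (1991)

\end{thebibliography}

\end{document}
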